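# Sharp thresholds for positive and exact least squares cubature formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Least squares cubature formulas on an equidistributed sequence are known to be positive and exact for a $K$-dimensional function space once the number of data points reaches some $N_0$. Experiments suggest $N_0\approx K^2$. Here, we determine $N_0$ for the main classes of sequences. After reordering finitely many terms, every equidistributed sequence gives nonnegative exact formulas for all $N\ge K$, and $N_0=K$ outside a degenerate case. For Halton points and any downward closed polynomial space on the cube, we prove $N_0=O(K^2)$ without logarithmic factors. This order is attained for total degree spaces, both by Halton points and by random points. For random points and general spaces with a bounded orthonormal basis, the worst-case order is $K^{3/2}$. It drops to $K\log K$ if the first $K$ points are drawn from a determinantal distribution.

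**Keywords.** Cubature, least squares, positive weights, equidistributed sequence, Halton sequence, Christoffel function, volume sampling

**AMS subject classifications.** 65D32, 41A55, 41A63, 11K38, 65C05

## 1. Introduction

The weights of a least squares cubature formula (LS-CF) come from a single linear solve, and the data points can be prescribed. The price is that many points may be needed before all weights are positive. This paper is about how many.

### 1.1. Problem Statement

We approximate $I[f]=\int_\Omega f\omega\,\mathrm dx$ by a cubature formula (CF) $C_N[f]=\sum_{n=1}^Nw_nf(x_n)$, under the restrictions of Glaubitz [8]:

- **(R1)** $\Omega\subset\mathbb R^d$ is bounded, has positive volume, and its boundary is a null set.
- **(R2)** $\omega\ge0$ is Riemann integrable and positive almost everywhere.
- **(R3)** $\mathcal F_K$ is a $K$-dimensional space of bounded continuous functions on $\Omega$ with $1\in\mathcal F_K$.

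As in [8], it is understood that $I[uv]$ is an inner product on $\mathcal F_K$ and that $\omega(x_n)>0$ for all $n$.

A CF is *exact* if $C_N=I$ on $\mathcal F_K$. The LS-CF on $X_N=\{x_n\}_{n=1}^N$ is the exact CF whose weights $w^{\rm LS}_n$ minimize $\sum_nw_n^2/r_n$, where $r_n=|\Omega|\omega(x_n)/N$. The set $X_N$ is *unisolvent* if no nonzero $f\in\mathcal F_K$ vanishes on it. We study
$$
N_0=\min\{N' : \text{for all } N\ge N',\ X_N \text{ is unisolvent and all } w_n^{\rm LS}>0\}.
$$

### 1.2. Previous Works

Least squares formulas go back to Wilson [22], who also showed that nonnegative formulas of degree $m$ on equidistant points need order $m^2$ points [23]. They were developed further in [9, 7]. The main result of [8] (Theorem 3.5 and Corollary 3.6) is that $N_0<\infty$ for every equidistributed sequence. It gives no bound. The relation $N_0=O(K^2)$ is observed numerically there for Halton and random points, and it is assumed in the error analysis.

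Quantitative results on positivity concern random points. Migliorati and Nobile [14] proved positivity under an at least quadratic oversampling. Bělík, Narayan, and Turnage [1] treated far more general functionals and sampling laws. For spaces whose Christoffel function is comparable to a constant, both results require order $K^2\log K$ points. Neumayer, Schäfer, and Ullrich [16] showed that $O(K\log K)$ points from the Lewis density support some positive exact formula. Their weights solve a linear feasibility problem and are not the least squares weights.

For low-discrepancy points, the closest work is [13], which concerns the Gram matrix rather than the signs of the weights. It gives stability with $K^2$ points up to logarithms for tensor product polynomials, and under a more demanding condition for general downward closed spaces.

### 1.3. Our Contribution

An initial segment of an equidistributed sequence is arbitrary, so no bound on $N_0$ holds for all such sequences. We prove the following. The numbers $K\le\bar\kappa\le\kappa$ are the mean and the supremum of the normalized inverse Christoffel function; see (2.2). For constant $\omega$ we have $\bar\kappa=K$.

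1. **Any equidistributed sequence** (Theorem 3.1). After a permutation of finitely many terms, the LS-CF is exact and nonnegative for all $N\ge K$. Outside a degenerate case $N_0=K$, the smallest possible value.
2. **Low-discrepancy points** (Theorem 4.4). For Halton and $(t,d)$-sequences on the cube with $\omega\equiv1$, we have $N_0=O(K^2)$ for every downward closed polynomial space. For Halton points and total degree spaces, $N_0\asymp K^2$.
3. **Random points** (Theorem 5.2). For every space, with probability at least $1-\delta$,
$$N_0\le C\kappa\big(\sqrt K+\log(\bar\kappa/\delta)\big).$$
The term $\sqrt K$ disappears if the first $K$ points are determinantal. For constant $\omega$, both bounds are optimal in $K$, $\kappa$, and $\delta$ (Theorem 5.5).
4. **Random points and total degree polynomials** (Theorem 5.4). On the cube, the threshold has exact order $K^2\log(1/\delta)$.

### 1.4. Implications and Potential Applications

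Items 2 and 4 prove the quadratic law observed in [8] for polynomials with $\omega\equiv1$. As a result, the convergence rate derived there becomes unconditional on Halton points.

For $\kappa\asymp K$, item 3 lowers the known bound $K^2\log K$ to $K^{3/2}$. It also shows that least squares weights on independent uniform points cannot in general achieve the order $K\log K$ of [16], and that changing $K$ points repairs this.

### 1.5. Advantages and Pitfalls

All results concern the unmodified LS-CF of [8], and the upper bounds hold for all larger $N$ simultaneously. Items 1 and 3 need only (R1)–(R3).

On the other hand, the permutation in item 1 depends on $\mathcal F_K$. Items 2 and 4 are proved only on the cube with $\omega\equiv1$, with constants depending on $d$. Optimality in item 3 refers to the worst space with given parameters.

### 1.6. Outline

Section 2 collects preliminaries. Sections 3, 4, and 5 treat rearranged, low-discrepancy, and random sequences. Section 6 gives two applications, and Section 7 concludes.

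## 2. Preliminaries: Least Squares Weights and Classical Inequalities

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The positive constants $c,C$ may change from line to line.

### 2.1. Characterization of the Weights

Let $\sigma$ be the uniform probability measure on $\Omega$ and $\varrho=|\Omega|\omega$. Then $I[f]=\int f\varrho\,\mathrm d\sigma$ and $r_n=\varrho(x_n)/N$. Let $\pi=(\pi_1,\dots,\pi_K)^T$ be an orthonormal basis of $\mathcal F_K$, and let $\mathbf m=I[\pi]$. Since $1\in\mathcal F_K$, we have $\pi^T\mathbf m\equiv1$.

The set $X_N$ is unisolvent exactly when
$$S_N=\sum_{n=1}^N\varrho(x_n)\pi(x_n)\pi(x_n)^T$$
is invertible. In that case, Lagrange multipliers show that $w^{\rm LS}$ is the only exact weight vector of the form $w_n=r_np(x_n)$ with $p\in\mathcal F_K$. Explicitly,
$$
w_n^{\rm LS}=\varrho(x_n)\,\pi(x_n)^TS_N^{-1}\mathbf m. \tag{2.1}
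$$
Finally, put
$$
k(x)=\|\varrho\|_\infty|\pi(x)|^2,\qquad \kappa=\sup_\Omega k,\qquad \bar\kappa=\int k\,\mathrm d\sigma. \tag{2.2}
$$

### 2.2. Classical Inequalities

**(F1)** (Muckenhoupt [15].) For $|\gamma|<1/2$, the partial sum operators of the Legendre series are uniformly bounded on $L^2([-1,1],(1-y^2)^\gamma\mathrm dy)$.

**(F2)** (Markov–Bernstein; see [12, Section 7].) Let $\rho_M(y)=\sqrt{1-y^2}/M+1/M^2$ and $\gamma>-1$. Polynomials $g$ of degree at most $M$ satisfy
$$\int_{-1}^1(\rho_Mg')^2(1-y^2)^\gamma\,\mathrm dy\le C_\gamma\int_{-1}^1g^2(1-y^2)^\gamma\,\mathrm dy.$$

**(F3)** (Freedman [6].) Consider martingale differences bounded in modulus by $b$, whose conditional variances sum to at most $v$. The probability that some partial sum exceeds $\varepsilon$ in modulus is at most $2\exp(-\varepsilon^2/(2v+2b\varepsilon))$.

**(F4)** (Matrix Chernoff [21, Theorem 1.1].) Let $S$ be a sum of independent positive semidefinite $K\times K$ matrices of norm at most $\kappa$, with $\mathbb ES=\mu\,\mathrm{Id}$. Then $\Pr(\lambda_{\min}(S)\le2\mu/3)\le Ke^{-\mu/(18\kappa)}$.

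## 3. Positivity on Rearranged Equidistributed Sequences

Nested positive formulas can be obtained by Carathéodory–Steinitz pruning [2, 8], but the pruned weights are in general no longer least squares weights. We move instead to the nearest face of the polytope of nonnegative exact weights. Nearest points on the hyperplanes $w_n=0$ also serve as predictors in the node elimination method of [19].

**Theorem 3.1.** *Assume (R1)–(R3) and let $(x_n)$ be equidistributed in $\Omega$. After a permutation of finitely many terms, the LS-CF on $X_N$ exists and has nonnegative weights for every $N\ge K$. If no $K-1$ terms of the sequence support a nonnegative exact CF, then the permuted sequence has $N_0=K$.*

*Proof.* By [8, Corollary 3.6], $X_N$ is unisolvent and the LS-CF is positive for all large $N$. We work downwards from such an $N$.

Suppose that $N>K$ and that the LS weight vector $w$ on $X_N$ is positive. The affine space $W\subset\mathbb R^N$ of exact weight vectors has positive dimension. Its subset $W^+$ of positive vectors is relatively open. It is bounded because $\sum_n v_n=I[1]$ for $v\in W$.

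Use the norm $\|v\|^2=\sum_nv_n^2/r_n$, and let $w'$ be a point of $W\setminus W^+$ closest to $w$. The segment $[w,w')$ lies in $W^+$. Hence $w'\ge0$, and $Z=\{n:w'_n=0\}$ is nonempty. Since
$$\|v\|^2=\|w\|^2+\|v-w\|^2\qquad(v\in W),$$
the vector $w'$ has the least norm in $W\setminus W^+$. It is therefore the LS weight vector after deleting any nonempty subset of the points indexed by $Z$. (The common factor $1/N$ in the $r_n$ does not affect the minimizer.)

Move these points to the end of $X_N$. The LS-CFs with $N-1,\dots,N-|Z|$ points are then nonnegative, and the last of them is positive. Repeating this step proves the first assertion.

Under the additional hypothesis, the support of every nonnegative exact CF is unisolvent. Otherwise the vectors $\pi(x_n)$ on the support would span a proper subspace, and Carathéodory's theorem for cones would give a nonnegative exact CF with at most $K-1$ points.

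It remains to show that $|Z|=1$ at every step. Suppose $i\ne j$ both lie in $Z$. By Section 2.1, there are $p,q\in\mathcal F_K$ with $w'_n=r_np(x_n)$ for $n\ne i$ and $w'_n=r_nq(x_n)$ for $n\ne j$. They agree on the support of $w'$, so $p=q$. Then $w_n'=r_np(x_n)$ for all $n$, which forces $w'=w$, a contradiction. ∎

**Remark 3.2.** The additional hypothesis holds almost surely for independent uniform points if no nonzero $f\in\mathcal F_K$ vanishes on a set of positive measure. Indeed, $\mathbf m$ and any $K-1$ of the vectors $\pi(x_n)$ are then almost surely linearly independent.

It cannot be dropped. Take four separated congruent squares labeled by $(s,t)\in\{\pm1\}^2$, with $\omega\equiv1$ and $\mathcal F_3=\operatorname{span}\{1,s,t\}$. Opposite squares must carry equal weight, so every exact CF on three unisolvent points has a zero weight.

## 4. Positivity on Low-Discrepancy Sequences

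In this section $\Omega=[-1,1]^d$ and $\omega\equiv1$. Let $L_\alpha$, $\alpha\in\mathbb N_0^d$, be the tensor Legendre polynomials, orthonormal for $\sigma$. We take $\mathcal F_K=\operatorname{span}\{L_\alpha:\alpha\in\Lambda\}$, where $\Lambda$ is *downward closed*: $\beta\le\alpha\in\Lambda$ implies $\beta\in\Lambda$.

For a finite set $\Gamma\subset\mathbb N_0^d$ and a finite signed measure $\nu$, put
$$P_\Gamma\nu=\sum_{\alpha\in\Gamma}L_\alpha\int L_\alpha\,\mathrm d\nu.$$
For a function $g$, write $P_\Gamma g=P_\Gamma(g\sigma)$. Define
$$
e_N=\frac1N\sum_{n=1}^N\delta_{x_n}-\sigma,\qquad Gf=f+P_\Lambda(fe_N)\quad(f\in\mathcal F_K).
$$
Then $\int g\,Gf\,\mathrm d\sigma=\frac1N\sum_nf(x_n)g(x_n)$ for $f,g\in\mathcal F_K$, so $G$ is self-adjoint. If it is invertible, then
$$
w_n^{\rm LS}=r_np(x_n),\qquad Gp=1. \tag{4.1}
$$

### 4.1. A Scale-Invariant Discrepancy

A *box* is a product of subintervals of $[-1,1]$ of any type. Fix $\eta=1/(8d)$ and define the norm
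$$
\|\nu\|_*=\sup_{B\text{ box}}\frac{N|\nu(B)|}{(1+N\sigma(B))^\eta}.
$$
Unlike the usual discrepancy, it records that small boxes have small counting errors. We refer to [17] for Halton sequences and for $(t,d)$-sequences, which include those of Sobol' and Faure. They are mapped affinely to $\Omega$.

**Lemma 4.1.** *For each Halton or $(t,d)$-sequence there is a $D$ such that $\|e_N\|_*\le D$ for all $N$.*

*Proof.* Work in $[0,1)^d$, with base $b_i$ in coordinate $i$. Every elementary box $E=\prod_i[c_ib_i^{-j_i},(c_i+1)b_i^{-j_i})$ satisfies $N|e_N(E)|\lesssim1$. For Halton points, this holds because $x_n\in E$ means that $n$ lies in one residue class modulo $\prod_ib_i^{j_i}$. For $(t,d)$-sequences it follows from the definition.

Let $B$ be a box with side lengths $h_i$, and let $z=N\sigma(B)$. We may assume $z\ge1$, because a smaller box lies in one of measure $1/N$. In coordinate $i$, take the coarsest $b_i$-adic grid with mesh at most $h_i/z$. Rounding inward and outward gives boxes $B^-\subset B\subset B^+$ with $\sigma(B^+\setminus B^-)\lesssim1/N$.

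Each side of $B^\pm$ consists of $O(z)$ consecutive grid intervals, so it is a disjoint union of $O(\log 2z)$ elementary intervals. Therefore $N|e_N(B)|\lesssim(\log2z)^d\lesssim z^\eta$. ∎

### 4.2. Localization of the Orthogonal Projection

Implied constants now depend only on $d$ and, where it occurs, $D$.

Fix powers of two $M_1,\dots,M_d\ge2$ and put $A=\prod_iM_i^2$. In coordinate $i$, split $[-1,1]$ into layers. Layer $0$ is $\{1-|y|\le M_i^{-2}\}$, and layer $j$ is
$$\{4^{j-1}M_i^{-2}<1-|y|\le4^jM_i^{-2}\},\qquad 1\le j\le\log_2M_i.$$
Cut each of the two halves of layer $j$ into $2^j$ disjoint intervals of equal length. Products of these intervals are called *cells*.

For $s=(s_1,\dots,s_d)$, let $Y_s$ be the product of the layers $s_i$, and let $T_s=2^{s_1+\dots+s_d}$. Then $Y_s$ is a union of $2^d$ boxes. It consists of $2^dT_s$ cells $Q$, each with $\sigma(Q)\asymp T_s/A$. The $i$-th side length of a cell is comparable to $\rho_{M_i}(y_i)$ at each of its points $y$. Set
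$$
\Delta_Q(\nu)=\sup_{\text{boxes }B\subset Q}|\nu(B)|,\qquad a_s(\nu)^2=\sum_{Q\subset Y_s}\frac{\Delta_Q(\nu)^2}{\sigma(Q)}.
$$
For $\gamma\in\{0,\pm\frac14\}$, also set
$$
\|g\|_{i,\gamma}^2=\int g^2(1-y_i^2)^\gamma\,\mathrm d\sigma,\qquad \mathcal Dg=\sum_{u\subset\{1,\dots,d\}}\Big|\prod_{i\in u}\big(\rho_{M_i}(y_i)\partial_i\big)g\Big|.
$$
Let $\mathbb Q$ be the space of polynomials of degree less than $M_i$ in each $y_i$. Call $\Gamma\subset\prod_i\{0,\dots,M_i-1\}$ *admissible* if it meets every axis-parallel line in consecutive lattice points.

**Lemma 4.2.** *Let $\nu$ be a finite signed measure and let $\Gamma$ be admissible. Then*
$$
\Big|\int_Qg\,\mathrm d\nu\Big|\lesssim\frac{\Delta_Q(\nu)}{\sigma(Q)}\int_Q\mathcal Dg\,\mathrm d\sigma\qquad\text{for all polynomials } g, \tag{4.2}
$$
$$
\|\mathcal Dg\|_{i,\gamma}\lesssim\|g\|_{i,\gamma}\quad\text{for } g\in\mathbb Q,\qquad \|P_\Gamma f\|_{i,\gamma}\lesssim\|f\|_{i,\gamma}\quad\text{for all } f, \tag{4.3}
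$$
$$
\Big|\int_{Y_s}g\,\mathrm d\nu\Big|\lesssim a_s(\nu)\,(2^{s_i}/M_i)^{-\gamma}\|g\|_{i,\gamma}\qquad\text{for } g\in\mathbb Q, \tag{4.4}
$$
$$
\|P_\Gamma(1_{Y_s}\nu)\|_{i,\gamma}\lesssim a_s(\nu)\,(2^{s_i}/M_i)^{\gamma}. \tag{4.5}
$$

*Proof.* Inequality (4.2) is a local Koksma–Hlawka inequality. On an interval $[a,b]$, integration by parts gives
$$
g(x)=\frac1{b-a}\int_a^b\Big(g(y)+g'(y)\big[(y-a)1_{x>y}-(b-y)1_{x\le y}\big]\Big)\,\mathrm dy.
$$
Apply this in each variable and integrate over $x\in Q$ with respect to $\nu$. Only values of $\nu$ on boxes in $Q$ occur, and (4.2) follows.

The first part of (4.3) is (F2), applied one variable at a time. For the second part, expand $f$ in Legendre polynomials of the variables other than $y_i$. On each coefficient, $P_\Gamma$ acts as zero, as a partial sum operator, or as a difference of two such operators. Now use (F1) and Parseval's identity.

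The mean of $(1-y_i^2)^{-\gamma}$ over a cell in $Y_s$ is comparable to $(2^{s_i}/M_i)^{-2\gamma}$, also when $s_i=0$. Summing (4.2) over these cells and using Cauchy–Schwarz and (4.3) gives (4.4).

By duality, the left side of (4.5) is the supremum of $\int_{Y_s}P_\Gamma f\,\mathrm d\nu$ over $\|f\|_{i,-\gamma}\le1$. So (4.5) follows from (4.3) and (4.4). ∎

The next lemma is the main step. It shows that, for large $N$, the map $\nu\mapsto(P_\Gamma\nu)e_N$ contracts the discrepancy norm.

**Lemma 4.3.** *Let $\Gamma$ be admissible, $N\ge A$, and $\|e_N\|_*\le D$. Then*
$$
\|P_\Gamma\nu\|_\infty+\|(P_\Gamma\nu)\,e_N\|_*\lesssim(A/N)^{1-\eta}\|\nu\|_*.
$$

*Proof.* Let $\nu'$ be another finite signed measure, and write
$$
\int P_\Gamma\nu\,\mathrm d\nu'=\sum_{s,t}\int P_\Gamma(1_{Y_s}\nu)\,P_\Gamma(1_{Y_t}\nu')\,\mathrm d\sigma.
$$
For each pair $(s,t)$, choose $i$ with $|s_i-t_i|=|s-t|_\infty$. Apply Cauchy–Schwarz and (4.5) with exponents $\gamma$ and $-\gamma$, where $\gamma=\pm\frac14$ has the favorable sign. The corresponding term is then at most a constant times $2^{-|s-t|_\infty/4}a_s(\nu)a_t(\nu')$ in modulus.

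Since $N\ge A$, the definition of $\|\cdot\|_*$ gives
$$a_s(\nu)\lesssim A^{1/2}N^{-1}(NT_s/A)^\eta\|\nu\|_*.$$
Moreover, $T_s^\eta\le2^{|s-t|_\infty/8}\,T_t^\eta$. Summing over $s$, we obtain
$$
\Big|\int P_\Gamma\nu\,\mathrm d\nu'\Big|\lesssim\Big(\frac AN\Big)^{1-\eta}\|\nu\|_*\sum_tT_t^{\eta-1/2}\Big(\sum_{Q\subset Y_t}\Delta_Q(\nu')^2\Big)^{1/2}. \tag{4.6}
$$
For $\nu'=\delta_x$, the sum over $t$ is at most $1$. This bounds $\|P_\Gamma\nu\|_\infty$.

Now let $\nu'=1_Be_N$ for a box $B$. Put
$$z_Q=N\sigma(B\cap Q)+\#\{n\le N:x_n\in B\cap Q\},\qquad n_t=N\sigma(B\cap Y_t).$$
The hypothesis on $e_N$ gives
$$
N\Delta_Q(\nu')\le\min\{z_Q,\ D(1+z_Q)^\eta\}\lesssim z_Q^\eta,\qquad \sum_{Q\subset Y_t}z_Q\lesssim1+n_t.
$$
If $n_t\le1$, then $N^2\sum_{Q\subset Y_t}\Delta_Q(\nu')^2\le(\sum_Qz_Q)^2\lesssim1$. If $n_t>1$, Hölder's inequality gives
$$N^2\sum_{Q\subset Y_t}\Delta_Q(\nu')^2\lesssim\sum_{Q\subset Y_t}z_Q^{2\eta}\lesssim T_t^{1-2\eta}n_t^{2\eta}.$$
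Hence the sum over $t$ in (4.6) is at most a constant times
$$
\frac1N\sum_t\big(T_t^{\eta-1/2}+n_t^\eta\big)\lesssim\frac1N\big(1+N\sigma(B)\big)^\eta.
$$
To see the last step, note that $\sum_tn_t^\eta$ factorizes over the coordinates. On either side of $0$, an interval covers at most two half-layers partially, and the lengths of those it contains increase geometrically. Thus $\sum_tn_t^\eta\lesssim(N\sigma(B))^\eta$. Taking the supremum over $B$ finishes the proof. ∎

### 4.3. The Quadratic Law

**Theorem 4.4.** *Let $\Lambda$ be downward closed with $|\Lambda|=K$, and let $\|e_N\|_*\le D$. There is a $C=C(d,D)$ such that, if $N\ge CK^2$, then $X_N$ is unisolvent and*
$$
\max_{n\le N}\Big|\frac{w_n^{\rm LS}}{r_n}-1\Big|+\|G-\mathrm{Id}\|_{L^2\to L^2}\le C\Big(\frac{K^2}N\Big)^{1-\eta}.
$$
*In particular, for each Halton or $(t,d)$-sequence, $N_0=O(K^2)$ uniformly in $\Lambda$.*

*Proof.* Split $\Lambda$ into the blocks
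$$\Lambda_l=\{\alpha\in\Lambda:2^{l_i}\le\alpha_i+1<2^{l_i+1}\text{ for all } i\},\qquad l\in\mathbb N_0^d.$$
Each block is admissible with $M_i=2^{l_i+1}$. Let $A_l$ be the corresponding value of $A$.

If $\Lambda_l\ne\emptyset$, then $\Lambda$ contains all $\alpha$ with $2^{l_i-1}<\alpha_i+1\le2^{l_i}$ for all $i$. There are at least $4^{-d}\sqrt{A_l}$ such indices, and these sets are disjoint for different $l$. Summing over the nonempty blocks gives $\sum_l\sqrt{A_l}\le4^dK$. Since $2-2\eta\ge1$,
$$
\sum_l(A_l/N)^{1-\eta}\le\Big(\sum_l\sqrt{A_l/N}\Big)^{2-2\eta}\le(16^dK^2/N)^{1-\eta}.
$$
For $N\ge16^dK^2$, Lemma 4.3 applies to every block. It yields
$$
\|P_\Lambda\nu\|_\infty+\|(P_\Lambda\nu)e_N\|_*\le\theta\|\nu\|_*,\qquad\theta\lesssim(K^2/N)^{1-\eta}.
$$
Choose $C$ so large that $\theta\le1/2$.

Suppose $Gf=(1+\lambda)f$ with $f\neq0$ and $\lambda\ne0$. Then $\nu=fe_N$ satisfies $P_\Lambda\nu=\lambda f$. Hence $\nu\ne0$ and $(P_\Lambda\nu)e_N=\lambda\nu$, so $|\lambda|\le\theta$. This proves $\|G-\mathrm{Id}\|\le\theta$ and unisolvence.

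Finally, let $Gp=1$ and $\nu=pe_N$. Then $p=1-P_\Lambda\nu$, and so $\nu=e_N-(P_\Lambda\nu)e_N$. It follows that $\|\nu\|_*\le2D$ and $\|p-1\|_\infty\le2D\theta$. Now apply (4.1), and Lemma 4.1 for the last assertion. ∎

The converse combines a Gauss quadrature argument in the spirit of [23] with the corner avoidance of Halton points, which was studied by Owen [18].

**Proposition 4.5.** *Let $\alpha\in\Lambda$. Every nonnegative exact CF has a data point in*
$$B_\alpha=\{y\in\Omega:1-y_i\le C_d(\alpha_i+1)^{-2}\text{ for all } i\}.$$
*On the first $N$ Halton points, such a CF requires $N\gtrsim\prod_i(\alpha_i+1)^2$, with a constant depending on the bases. Consequently, $N_0\asymp K^2$ for Halton points and the total degree spaces $\mathbb P_m(\mathbb R^d)$.*

*Proof.* If $\alpha_i\ge1$, let $\xi_i$ be the largest zero of the univariate Legendre polynomial $L_{\lceil\alpha_i/2\rceil}$, and put $g_i(y)=L_{\lceil\alpha_i/2\rceil}(y)/(y-\xi_i)$. The polynomial $(y-\xi_i)g_i^2$ has degree at most $\alpha_i$, and its integral vanishes by orthogonality. If $\alpha_i=0$, put $\xi_i=-1$ and $g_i=1$.

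With $g=\prod_ig_i(y_i)^2$, exactness and nonnegativity give
$$
C_N\Big[g\sum_i\frac{1-y_i}{1-\xi_i}\Big]\le d\,C_N[g],\qquad C_N[g]>0.
$$
So some data point satisfies $1-y_i\le d(1-\xi_i)$ for all $i$. The first claim follows from $1-\xi_i\lesssim(\alpha_i+1)^{-2}$; see [20, Theorem 6.21.2].

Suppose the Halton point with index $n$ satisfies $1-y_i\le2b_i^{-j_i}$ for all $i$. Then the lowest $j_i$ digits of $n$ in base $b_i$ all equal $b_i-1$. Hence $\prod_ib_i^{j_i}$ divides $n+1$. Taking each $j_i$ maximal proves the second claim. For $\mathbb P_m(\mathbb R^d)$, choose $\alpha_i=\lfloor m/d\rfloor$, so that $\prod_i(\alpha_i+1)\ge d^{-d}K$. ∎

## 5. Positivity on Random Sequences

We return to the general setting (R1)–(R3) and consider two models, labeled by $J\in\{0,K\}$.

- **Independent model** ($J=0$). All points are independent with law $\sigma$.
- **Determinantal model** ($J=K$). The tuple $(x_1,\dots,x_K)$ has density $\det(S_K)/K!$ with respect to $\sigma^K$. The remaining points have law $\sigma$ and are independent of it and of each other.

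Both sequences are almost surely equidistributed. The determinantal density is due to Ermakov and Zolotukhin [5]. Its combination with independent points is the volume-rescaled sampling of Dereziński, Warmuth, and Hsu [4]. Constants in this section are absolute, except in Theorem 5.4.

### 5.1. Removing Points One at a Time

We start at $N=\infty$ and follow the weights as points are deleted. The deletion probabilities in the determinantal model, and the unbiasedness they produce, come from [3, 4]. What we add is control of every individual weight.

Define
$$
\ell_n=\varrho(x_n)\pi(x_n)^TS_N^{-1}\pi(x_n),\qquad b_N=\sup_{x\in\Omega}\sum_{n\le N}\varrho(x_n)\,|\pi(x)^TS_N^{-1}\pi(x_n)|\,\ell_n.
$$
The numbers $\ell_n$ depend on $N$ and sum to $K$. For an integer $N_*$, our aim is
$$
X_N\text{ is unisolvent and }\ \tfrac12r_n\le w_n^{\rm LS}\le\tfrac32r_n\quad\text{for all } N\ge N_*,\ n\le N. \tag{5.1}
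$$

**Lemma 5.1.** *Let $N_*\ge C\kappa$. Let $\mathcal E$ be the event that, for all $N\ge N_*$, we have $S_N\succeq\frac N4\mathrm{Id}$ and, in the independent model, also $b_N\le N_*/(48N)$. Then*
$$
\Pr\big(\mathcal E\text{ holds and (5.1) fails}\big)\le\Big(J+\kappa^{-2}\int k^3\,\mathrm d\sigma\Big)e^{-cN_*/\kappa}.
$$

*Proof.* **Step 1: one deletion.** The points are almost surely distinct. Let $\mathcal G_N$ be generated by the unordered set $X_N$ and by $x_{N+1},x_{N+2},\dots$. These $\sigma$-fields increase as $N$ decreases. When conditioning on $\mathcal G_N$, we label the points of $X_N$ in lexicographic order.

Given $\mathcal G_N$, the point deleted in passing to $X_{N-1}$ is uniformly distributed in the independent model. In the determinantal model, Cauchy–Binet shows that the $n$-th point is deleted with probability proportional to
$$\det\big(S_N-\varrho(x_n)\pi(x_n)\pi(x_n)^T\big)=(1-\ell_n)\det S_N.$$
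This probability is therefore $(1-\ell_n)/(N-K)$. In both models it is at most $2/N$.

Put $p_N=(N+1-J)\,\pi^TS_N^{-1}\mathbf m$. Call $N$ *good* if $S_N\succeq\frac N4\mathrm{Id}$ and $|p_N|\le2$ on $X_N$. This event belongs to $\mathcal G_N$. For good $N\ge N_*$ we have $\ell_n\le4\kappa/N\le1/2$. Moreover, the functions
$$v_n(x)=\varrho(x_n)\,\pi(x)^TS_N^{-1}\pi(x_n)\,p_N(x_n)$$
satisfy
$$
\sum_nv_n=p_N,\qquad|v_n|\le\frac{8\sqrt{\kappa k}}N,\qquad\sum_nv_n^2\le4\|\varrho\|_\infty\,\pi^TS_N^{-1}\pi\le\frac{16k}N. \tag{5.2}
$$
If the $n$-th point is deleted, the Sherman–Morrison formula gives
$$
p_{N-1}=\frac{N-J}{N+1-J}\Big(p_N+\frac{v_n}{1-\ell_n}\Big).
$$
Averaging over $n$, we find
$$
\mathbb E[p_{N-1}\mid\mathcal G_N]-p_N=
\begin{cases}0,&J=K,\\[1mm] \dfrac1{N+1}\displaystyle\sum_n\frac{v_n\ell_n}{1-\ell_n},&J=0.\end{cases} \tag{5.3}
$$
In the second case this drift is at most $4b_N/N$ in modulus. Hence, on $\mathcal E$, the moduli of the drifts over all good $N>N_*$ sum to at most $1/12$.

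**Step 2: fluctuations.** Put $\zeta_N=p_{N-1}-\mathbb E[p_{N-1}\mid\mathcal G_N]$ if $N$ is good, and $\zeta_N=0$ otherwise. By (5.2),
$$
|\zeta_N(x)|\le\frac{32\sqrt{\kappa k(x)}}N,\qquad\mathbb E[\zeta_N(x)^2\mid\mathcal G_N]\le\frac{128k(x)}{N^2}.
$$
For $j\ge0$, consider the block $2^jN_*<N\le2^{j+1}N_*$, traversed downwards. Condition on $\mathcal G_{2^{j+1}N_*}$ and fix $x\in X_{2^{j+1}N_*}$. By (F3), all partial sums of $\zeta_N(x)$ in this block have modulus at most $\varepsilon_j=2^{-j/4}/80$, except with probability
$$
2\exp\big(-t_j\sqrt{\kappa/k(x)}\big)\le2e^{-t_j}\big(k(x)/\kappa\big)^3,\qquad t_j=c\,2^{j/2}N_*/\kappa.
$$
Here we used $t_j\ge6$ and $e^{-t(y-1)}\le y^{-t}$ for $y\ge1$.

Summing over $x$ and $j$ and taking expectations, the total exceptional probability is at most
$$
\sum_{j\ge0}2e^{-t_j}\Big(J+2^{j+1}N_*\kappa^{-3}\int k^3\,\mathrm d\sigma\Big).
$$
Since $N_*/\kappa\ge C$, this is at most the asserted bound, with a smaller $c$.

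**Step 3: downward induction.** Assume that $\mathcal E$ holds and no exception occurs. Almost surely $S_N/N\to\mathrm{Id}$, so $p_N\to1$ uniformly. Take any $N'=2^jN_*$ so large that $\|p_{N'}-1\|_\infty\le1/12$.

Let $N_*\le N\le N'$, and suppose that $N+1,\dots,N'$ are good. A point $x\in X_N$ belongs to all larger sets, so Step 2 applies to it in every relevant block. Therefore
$$
|p_N(x)-1|\le\frac1{12}+\frac1{12}+\sum_j\varepsilon_j\le\frac14.
$$
Thus $N$ is good, and the induction continues. As $N'$ can be arbitrarily large, the estimate holds for all $N\ge N_*$. By (2.1), $w_n^{\rm LS}/r_n=Np_N(x_n)/(N+1-J)$. Since $N\ge CK$, this gives (5.1). ∎

### 5.2. General Function Spaces

**Theorem 5.2.** *Assume (R1)–(R3) and let $0<\delta\le1/2$. Then (5.1) holds with probability at least $1-\delta$, and in particular $N_0\le N_*$, provided that*
$$
N_*\ge C\kappa\big(\sqrt K+\log(\bar\kappa/\delta)\big)\quad\text{in the independent model},
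$$
$$
N_*\ge C\kappa\log(\bar\kappa/\delta)\quad\text{in the determinantal model}.
$$

*Proof.* Apply (F4) to the independent points among the first $N=2^jN_*$. There are at least $3N/4$ of them, so $S_N\succeq\frac N2\mathrm{Id}$ except with probability $Ke^{-N/(24\kappa)}$. Sum over $j$ and use that $S_N$ increases with $N$. This gives $S_N\succeq\frac N4\mathrm{Id}$ for all $N\ge N_*$, except with probability $2Ke^{-N_*/(24\kappa)}$.

On this event, Cauchy–Schwarz and $\sum_n\ell_n=K$ give
$$
b_N\le\Big(\frac{4\kappa}N\Big)^{1/2}\Big(\sum_n\ell_n^2\Big)^{1/2}\le\frac{4\kappa\sqrt K}N.
$$
So $\mathcal E$ holds in both models. Now apply Lemma 5.1, noting that $J\le K\le\bar\kappa$ and $\kappa^{-2}\int k^3\,\mathrm d\sigma\le\bar\kappa$. ∎

**Remark 5.3.** The proof works for any nonatomic probability measure $\sigma$ such that $I[f]=\int f\varrho\,\mathrm d\sigma$ with $\varrho$ positive and bounded, taking $r_n=\varrho(x_n)/N$. In particular, it covers the Christoffel sampling of [14].

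### 5.3. Polynomials on the Hyper-Cube

**Theorem 5.4.** *Let $\Omega=[-1,1]^d$, $\omega\equiv1$, and $\mathcal F_K=\mathbb P_m(\mathbb R^d)$ with $m\ge1$. In the independent model,*
$$\Pr(N_0>N)\le Ce^{-cN/K^2}\qquad\text{for all } N.$$
*If $m\ge C$, then also $\Pr(N_0>N)\ge e^{-CN/K^2}$. The constants depend only on $d$.*

*Proof.* For the lower bound, note that by Proposition 4.5 the points must hit a fixed box of measure $O(K^{-2})$.

For the upper bound, rescale $\omega$ so that $\varrho\equiv1$. This does not change $w_n^{\rm LS}/r_n$. Use the cells of Section 4.2 with all $M_i$ equal to the power of two $M\in(m,2m]$. Then $A\asymp K^2$, and $\Lambda$ itself is admissible. For $x\in Y_s$, (4.5) gives
$$
k(x)=\|P_\Lambda\delta_x\|_{i,0}^2\lesssim A/T_s,\qquad\|P_\Lambda\delta_x\|_{i,1/4}\lesssim A^{1/2}M^{-1/4}. \tag{5.4}
$$
As $k(1,\dots,1)=\sum_{\alpha\in\Lambda}\prod_i(2\alpha_i+1)\asymp A$, we have $\kappa\asymp A$. Since $\sigma(Y_s)\asymp T_s^2/A$, we also have
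$$\kappa^{-2}\int k^3\,\mathrm d\sigma\lesssim\sum_sT_s^{-1}\lesssim1.$$
By Lemma 5.1, it suffices to show that $\Pr(\mathcal E^c)\lesssim e^{-cN_*/A}$ for $N_*\ge CA$.

Fix a small $\varepsilon=\varepsilon(d)\le1$. Let $\mathcal E'$ be the event that $\Delta_Q(e_N)\le\varepsilon\sigma(Q)$ for all cells $Q$ and all $N\ge N_*$. Cut each cell into $\lceil8d/\varepsilon\rceil^d$ congruent boxes by a regular grid. Then $\mathcal E'$ holds if each of these boxes $B$ satisfies $|e_N(B)|\le\varepsilon\sigma(B)/2$ for all $N\ge N_*$.

The sequence $e_N(B)$ is a reverse martingale. Doob's inequality and the Chernoff bound show that the condition on $B$ fails with probability at most $2\exp(-\varepsilon^2N_*\sigma(B)/12)$. Hence
$$
\Pr(\mathcal E'^{\,c})\lesssim\sum_sT_se^{-cN_*T_s/A}\lesssim e^{-cN_*/A}.
$$

We now show that $\mathcal E'\subset\mathcal E$. On $\mathcal E'$, inequalities (4.2) and (4.3) and the Leibniz rule give
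$$
\Big|\int fg\,\mathrm de_N\Big|\lesssim\varepsilon\int\mathcal Df\,\mathcal Dg\,\mathrm d\sigma\lesssim\varepsilon\|f\|_{i,\gamma}\|g\|_{i,-\gamma}\qquad(f,g\in\mathbb Q).
$$
By duality and (4.3), for small $\varepsilon$ the operator $G-\mathrm{Id}$ has norm at most $1/2$ in each norm $\|\cdot\|_{i,\gamma}$ on $\mathcal F_K$.

Taking $\gamma=0$ gives $S_N\succeq\frac N2\mathrm{Id}$, and so $\ell_n\lesssim A/(NT_s)$ for $x_n\in Y_s$. Taking $\gamma=1/4$ and using (5.4), the function
$$h_x=G^{-1}P_\Lambda\delta_x=N\pi(x)^TS_N^{-1}\pi$$
satisfies $\|h_x\|_{i,1/4}\lesssim A^{1/2}M^{-1/4}$.

Let $\nu=\frac1N\sum_n\operatorname{sign}(h_x(x_n))\,\delta_{x_n}$. Then $\Delta_Q(\nu)\le2\sigma(Q)$, so $a_s(\nu)\lesssim T_sA^{-1/2}$. Choosing $i$ with $s_i$ maximal in (4.4), we get
$$
\frac1N\sum_{x_n\in Y_s}|h_x(x_n)|\lesssim T_s\,2^{-|s|_\infty/4}.
$$
Therefore $b_N\lesssim\frac AN\sum_s2^{-|s|_\infty/4}\lesssim A/N$. Thus $\mathcal E$ holds when $N_*\ge CA$. ∎

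### 5.4. Optimality

The drift in (5.3) is a real obstruction. It has the same origin as the leverage bias in regression adjustment [11]. We now build a space in which about $K$ small biases accumulate in the weights of a few points.

**Theorem 5.5.** *Let $\Omega=[0,1]^d$, $\omega\equiv1$, $K\ge C$, and $\kappa_0\ge4K$. For each model there is a space satisfying (R3), with $\kappa\le\kappa_0$, such that the following holds.*

*(i) In the independent model, the LS-CF has a negative weight with probability at least $1-CK^{-1/2}$ whenever $C\kappa_0\log K\le N\le c\kappa_0\sqrt K$. Moreover, $\Pr(N_0>N)\ge e^{-12N/\kappa_0}$ for all $N$.*

*(ii) In the determinantal model, $\Pr(N_0\le N)\le\exp\big(-(K-2)e^{-6N/\kappa_0}\big)$.*

*Hence, for constant $\omega$, both bounds of Theorem 5.2 are optimal up to absolute constants.*

*Proof.* (i) **The space.** Put $h=2/\kappa_0$ and $H=\lfloor(K-1)/2\rfloor$. Cut $\Omega$ along the first coordinate into slabs $Q_0,\dots,Q_K$ of volumes $\mu_j$. Set $\mu_0=h$, and choose the other volumes and coefficients $\beta_j$ as
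$$
(\mu_j,\beta_j)=
\begin{cases}
(h,\,-H^{-1/2}),&1\le j\le H,\\
(2h,\,H^{-1/2}),&H<j\le2H,\\
(h,\,0),&2H<j<K,\\
\big(1-\sum_{i<K}\mu_i,\,1\big),&j=K.
\end{cases}
$$
Then all $\mu_j\ge h$, $\sum_j\beta_j=1$, and $\sum_j\beta_j^2=3$.

Replace each jump of $1_{Q_j}$ by a symmetric linear ramp of a common small width. This gives a continuous partition of unity $\chi_0,\dots,\chi_K$ with $I[\chi_j]=\mu_j$. Let
$$\mathcal F_K=\operatorname{span}\{\chi_j+\beta_j\chi_0:1\le j\le K\}.$$
This space contains $1$. For sufficiently narrow ramps, the Gram matrix of the $\chi_j$ is at least $\frac h2\mathrm{Id}$, so $\kappa\le2/h=\kappa_0$. We also take the ramps so narrow that the first $\kappa_0\sqrt K$ points avoid them with probability at least $1-1/K$.

The function $\chi_1-\chi_2\in\mathcal F_K$ has support of volume at most $3h$. Hence $X_N$ fails to be unisolvent with probability at least $(1-3h)^N\ge e^{-6hN}$. This proves the second claim of (i).

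**The weights on $Q_0$.** Let $n_j$ be the number of points in $Q_j$. Put $u_j=n_j/(N\mu_j)-1$ and $\lambda=Nh$. For $\lambda\ge C\log K$, the Chernoff bound gives $\max_j|u_j|\le1/10$ with probability at least $1-1/K$. Assume this, and that no point lies on a ramp.

The LS weights then equal $p_j/N$ on $Q_j$, where $p_0=\sum_{j\ge1}\beta_jp_j$. Exactness reads
$$n_jp_j+\beta_jn_0p_0=N(\mu_j+\beta_jh).$$
Multiply by $\beta_j/n_j$ and sum over $j\ge1$. Using $\frac1{1+u}=1-u+\frac{u^2}{1+u}$, we obtain
$$
p_0\Big(1+n_0\sum_j\frac{\beta_j^2}{n_j}\Big)=\sum_j\frac{\beta_j}{1+u_j}+\sum_j\beta_j^2\frac{Nh}{n_j}\le5+Z, \tag{5.5}
$$
where
$$
Z=\sum_{j=1}^{2H}\beta_j(-u_j+\vartheta_ju_j^2),\qquad\vartheta_j=\begin{cases}10/11,&j\le H,\\10/9,&j>H.\end{cases}
$$

**The size of $Z$.** We compute without conditioning. Since $\mathbb Eu_j=0$ and $\mathbb Eu_j^2=(1-\mu_j)/(N\mu_j)$,
$$
\mathbb EZ=\frac{\sqrt H}\lambda\Big(-\frac{10}{11}(1-h)+\frac59(1-2h)\Big)\le-\frac{\sqrt H}{3\lambda}.
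$$
Omitting a point of $Q_j$ from the counts changes $Z$ only if $1\le j\le2H$, and then by $O(H^{-1/2}\lambda^{-1}(1+|u_j'|))$. Here $u_j'$ is $u_j$ with that point not counted. It is independent of that point and has bounded second moment. The Efron–Stein inequality gives
$$\operatorname{Var}Z\lesssim N\cdot Hh\cdot H^{-1}\lambda^{-2}=1/\lambda.$$
If $\lambda\le\sqrt H/30$, then $\mathbb EZ\le-10$, and Chebyshev's inequality gives
$$\Pr(Z\ge-5)\le\frac{4\operatorname{Var}Z}{(\mathbb EZ)^2}\lesssim\frac\lambda H\lesssim K^{-1/2}.$$
Outside the exceptional events, $n_0>0$, and $p_0<0$ by (5.5). This proves (i).

(ii) Take $K-1$ disjoint slabs of width $h=3/\kappa_0$. Let $f_j$ be one full sine period across slab $j$, and zero elsewhere. The space $\operatorname{span}\{1,f_1,\dots,f_{K-1}\}$ has $\kappa\le1+2/h\le\kappa_0$.

The first $K$ points are almost surely unisolvent. Hence every slab contains one of them with $f_j\ne0$, and at least $K-2$ slabs contain exactly one. Since $I[f_j]=0$, the weight of such a point is zero until a second point falls into its slab. Multinomial counts are negatively associated [10], so
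$$
\Pr(N_0\le N)\le\big(1-(1-h)^N\big)^{K-2}\le\exp\big(-(K-2)e^{-2hN}\big).\qquad∎
$$

## 6. Some Applications

Let $\Omega=[-1,1]^d$ and $\omega\equiv1$, and fix a Halton or $(t,d)$-sequence.

### 6.1. An Unconditional Convergence Rate

**Corollary 6.1.** *There is a $c>0$ such that, for every $N$, the LS-CF of total degree $m=\lfloor cN^{1/(2d)}\rfloor$ on $X_N$ is positive. If $f$ is analytic in a neighborhood of $\Omega$, then*
$$|I[f]-C_N[f]|=O\big(\exp(-c_fN^{1/(2d)})\big)\quad\text{for some } c_f>0.$$

*Proof.* Positivity is trivial for $m=0$. Otherwise it follows from Theorem 4.4 and $K\le(2m)^d$. Positivity and exactness give
$$|I[f]-C_N[f]|\le2I[1]\inf_{g\in\mathbb P_m}\|f-g\|_\infty,$$
and the right side decays geometrically in $m$. ∎

This is the rate of [8, Corollary 4.2], where $N=O(K^2)$ was a hypothesis.

### 6.2. Stability of Discrete Least Squares

The bound on $G$ in Theorem 4.4 shows that, for every downward closed $\Lambda$ and all $N\ge CK^2$,
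$$
\frac12\int f^2\,\mathrm d\sigma\le\frac1N\sum_{n=1}^Nf(x_n)^2\le\frac32\int f^2\,\mathrm d\sigma\qquad(f\in\mathcal F_K).
$$
This extends the quadratic condition of [13] from tensor product spaces to all downward closed spaces, and removes its logarithmic factors.

## 7. Concluding Thoughts

The number of points needed for a positive LS-CF depends strongly on how the sequence is generated. The quadratic growth seen for polynomials on the cube is exact, and it is forced by the corners. For general spaces, independent points can cost order $\kappa\sqrt K$ because the inverse Gram matrix is biased. Starting with $K$ determinantal points removes this bias, and reordering the sequence reaches Tchakaloff's number $K$.

We have not determined $N_0$ for Halton points on general domains or with nonconstant weight functions.
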